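\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbf{C}}
\newcommand{\HOM}{\mathbf{Hom}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\TwoCat}{2\mathbf{Cat}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\catH}{\mathsf{H}}
\newcommand{\Lc}{\mathfrak{L}}
\newcommand{\Rep}{\mathfrak{R}}
\newcommand{\Rlt}{\mathfrak{R}^{\mathrm{lt}}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\St}{\mathfrak{S}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lra}{\longrightarrow}

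\begin{document}

\title{Higher monodromy from two universal properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polesello and Waschkies showed that, on a locally relatively 2-connected space
$X$, the 2-monodromy identifies locally constant stacks with values in a
2-category $\C$ with 2-functors $\Pi_2(X)\to\C$. We give a short proof of this
theorem. Once the space is allowed to vary, locally constant stacks have a
universal property for outgoing morphisms, and representations have one for
incoming morphisms. The first provides an inverse to the monodromy, and each of
the two shows that one of the composites is the identity. No van Kampen theorem
is used. The argument also determines the image of the 2-monodromy on any
locally 1-connected space.
\end{abstract}

\tableofcontents

\section*{Introduction}

Over a sufficiently nice space, a covering can be rebuilt from the way in which
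paths permute its fibres. One categorical degree higher, coverings become
locally constant stacks, and homotopies between paths have to be recorded too.
For a 2-category $\C$, let $\C_X$ be the constant 2-stack on $X$ with stalk
$\C$. The main theorem of Polesello and Waschkies \cite[Theorem 2.2.5]{PW} says
that the 2-monodromy
$$\mu_X\colon \mathbf{\Gamma}(X,\C_X)\lra\HOM(\Pi_2(X),\C)$$
is an equivalence for every $\C$, provided that $X$ is locally relatively
2-connected. No separation or paracompactness assumption is made on $X$, and
$\C$ need not have any limits.

Two ways of proving such a statement are in use. In \cite{PW} one descends
2-arrows and 1-arrows in turn, builds a stack from a representation by means of
2-limits, computes its monodromy, and removes the completeness assumption on
$\C$ by a Yoneda embedding. The shorter way is to show that representations
satisfy descent, and then to compare stalks. It is followed by Treumann
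\cite[\S5]{Tr} for stacks of categories and by Haine, Porta and Teyssier
\cite[\S\S2--3]{HPT} for hypersheaves on locally weakly contractible spaces;
Petersen \cite{Pe} uses it for cohomology. There the work lies in the descent
statement, which is a higher van Kampen theorem (see \cite{DI} and
\cite[\S A.3]{HA}). Moreover, the comparison of stalks does not apply as it
stands under the hypothesis of \cite{PW}, which kills small 2-spheres only in
the whole of $X$. Related results are due to To\"en \cite{To} for CW complexes,
and to Hoyois \cite{Ho}, who works with the pro-homotopy type of a topos
instead of paths.

Does one have to glue representations at all? We show that one does not. Regard
both sides as functors of the space, with respect to all continuous maps. A
morphism from the left side to a 2-stack is determined by its value on the
one-point space, since the left side is the stackification of a constant. A
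morphism to the right side, from a functor which is constant on simplices, is
also determined by its value on the point, since $\Pi_2$ is built from
simplices. Stackification gives a morphism $\nu$ opposite to $\mu$, defined on
locally trivial representations. The first remark then gives $\nu\mu\simeq\id$,
and the second gives $\mu\nu\simeq\id$. Thus we never choose paths in $X$, check
a cocycle condition, or compute the monodromy of a stack that we have built. The
only gluing is over two halves of a convex set, and it serves only to define
$\mu$.

The ingredients are not new. Comparing natural maps on simplices is the
principle of acyclic models \cite{EM}. Evaluating a sheaf on a large site at the
standard simplices goes back at least to Morel and Voevodsky \cite{MV} and Dugger
\cite{Du}, and Clough \cite{Cl} uses sheaves on such sites to reprove Lurie's van
Kampen theorem. Proposition \ref{convex} is a known case of homotopy invariance
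(compare \cite[\S2.1]{PW} and \cite[\S2]{Tr}), which we prove by Goursat's
bisection. Our contribution is the proof of Theorem \ref{image}, which we have
not found in the literature.

Section \ref{sec1} constructs the 2-monodromy and characterises it. Section
\ref{sec2} inverts it. We use no result of \cite{PW}, and only two general
facts, called (S) and ($\Pi$) below, whose standard derivations are recalled in
Appendix \ref{app}. The first does not involve paths, and the second does not
involve open coverings.

\section*{Notations and conventions}

As in \cite{PW}, 2-categories, 2-functors and 2-transformations are weak, and
$\HOM(\mathbf{A},\mathbf{B})$ is the 2-category of 2-functors from $\mathbf A$ to
$\mathbf B$. A 2-functor is fully faithful if it induces equivalences on $\Hom$
categories. Sets and categories are regarded as 2-categories with trivial higher
arrows. We work in a universe in which $\C$ is small. We write $\TwoCat$ for the
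$(3,1)$-category of small 2-categories, 2-functors, equivalences of 2-functors
and invertible modifications. Diagrams in $\TwoCat$, their limits and their
colimits are homotopy coherent, in the sense of \cite{HTT}, and $\Map$ denotes a
mapping space. In a limit or a filtered colimit of 2-categories, the $\Hom$
categories are the corresponding limits or colimits.

Neighbourhoods need not be open. A space $X$ is \emph{locally 1-connected} if
each point has a fundamental system of 1-connected neighbourhoods $V$. It is
\emph{locally relatively 2-connected} if these can be chosen so that every
homotopy in $V$ from a path to itself, with fixed ends, is trivial in $X$; that
is, so that $\pi_2(V)\to\pi_2(X)$ vanishes.

Fix a space $X$ and a 2-category $\C$. Let $\T$ be the category whose objects are
the open subsets of $X$ and the open subsets of compact convex subsets of the
spaces $\mathbb{R}^N$, and whose arrows are \emph{all} continuous maps. It
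contains the simplices $\Delta^k$, and $\pt=\Delta^0$ is a final object. A
\emph{2-prestack} is a functor $\G\colon\T^{\op}\to\TwoCat$. It is a
\emph{2-stack} if it satisfies descent for open coverings. Its stalk at a point
$y$ of $Y\in\T$ is $\G_y=\varinjlim\G(U)$, where $U$ runs over the open
neighbourhoods of $y$ in $Y$. A \emph{local equivalence} is a morphism which is
an equivalence on all stalks. We shall use the following.
\begin{itemize}
\item[(S)] Every 2-prestack admits a local equivalence to a 2-stack. If
$\G\to\G'$ is a local equivalence and $\St$ is a 2-stack, then
$\Map(\G',\St)\to\Map(\G,\St)$ is an equivalence.
\item[($\Pi$)] Naturally in the space $Y$, the homotopy 2-groupoid $\Pi_2(Y)$ is
the colimit in $\TwoCat$ of the simplicial diagram $[k]\mapsto\Sing_k(Y)$, where
$\Sing_k(Y)$ is the set of continuous maps $\Delta^k\to Y$.
\end{itemize}

\section{Locally constant stacks and their monodromy}\label{sec1}

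\subsection{Locally constant stacks on convex sets}

We also write $\C$ for the constant 2-prestack with value $\C$. For $Y\in\T$, let
$\C_Y$ be the 2-stack on $Y$ associated with it, and set
$$\Lc(Y)=\Lc_{\C}(Y)=\mathbf{\Gamma}(Y,\C_Y).$$
Its objects are the \emph{locally constant stacks} on $Y$ with values in $\C$.
With the inverse image 2-functors, $\Lc$ is a 2-stack on $\T$, and the canonical
morphism
$$\eta\colon\C\lra\Lc$$
is a local equivalence. By (S), these two properties characterise $\Lc$. They may
be taken as its definition, and we use nothing else about it.

\begin{prop}\label{convex}
If $K\subset\mathbb{R}^N$ is non-empty, compact and convex, then
$\eta\colon\C\to\Lc(K)$ is an equivalence.
\end{prop}

\begin{proof}
We treat sets, categories and 2-categories $\C$ in this order, each time for all
$K$. If $\C$ is a set, $\Lc(K)$ is the set of locally constant functions
$K\to\C$, and $K$ is connected.

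In the other two cases, take objects $P,Q$ of $\C$ and put
$\catH=\Hom_{\C}(P,Q)$. Then $Y\mapsto\Hom_{\Lc(Y)}(\eta P,\eta Q)$ satisfies
descent and receives a local equivalence from $\catH$, so it is $\Lc_{\catH}$. By
the preceding case, $\eta\colon\C\to\Lc(K)$ is fully faithful for every $K$.

Now let $s\in\Lc(K)$. Call a non-empty compact convex set $L\subset K$
\emph{good} if $s|_L\simeq\eta P$ for some $P$. Since $\eta$ is a local
equivalence, each point of $K$ has a neighbourhood in which all such sets are
good. We must show that $K$ is good.

Suppose that a coordinate $t$ maps $L$ onto $[a,a+3d]$, with $d>0$, and that
$$L_0=L\cap\{t\leqslant a+2d\},\qquad L_1=L\cap\{t\geqslant a+d\}$$
are both good. Choose equivalences $u_i\colon\eta P_i\to s|_{L_i}$. By full
faithfulness on $L_0\cap L_1$, we have there $u_1^{-1}u_0\simeq\eta(f)$ for some
equivalence $f\colon P_0\to P_1$. After replacing $u_1$ by $u_1\circ\eta(f)$, both
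$u_i$ have source $\eta P_0$, and they are isomorphic on $L_0\cap L_1$. They
therefore glue over the covering of $L$ by the two open sets $\{t<a+2d\}$ and
$\{t>a+d\}$. Hence $L$ is good.

If $K$ were not good, we could cut it in this way along a coordinate of greatest
width, keep a part which is not good, and repeat. Every $N$ steps multiply the
greatest width by at most $2/3$. The resulting nested compact sets shrink to a
point, so they are eventually good, a contradiction.
\end{proof}

\subsection{The 2-monodromy}

For any space $Y$, set $\Rep(Y)=\HOM(\Pi_2(Y),\C)$. This defines a 2-prestack
$\Rep$, with $\Rep(\pt)=\C$. Let $\delta\colon\C\to\Rep$ be the morphism given by
constant 2-functors. The next lemma is the counterpart of (S) for
representations.

\begin{lemma}\label{final}
Let $\G$ be a 2-prestack such that $\G(\pt)\to\G(\Delta^k)$ is an equivalence for
all $k$. Then evaluation at the point is an equivalence
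$$\Map(\G,\Rep)\overset{\sim}{\lra}\Map(\G(\pt),\C).$$
\end{lemma}

\begin{proof}
By ($\Pi$), $\Rep$ is the limit of the cosimplicial 2-prestack
$[k]\mapsto\Rep_k$, where $\Rep_k(Y)=\prod_{\Delta^k\to Y}\C$. By Yoneda's lemma,
$\Map(\G,\Rep_k)\simeq\Map(\G(\Delta^k),\C)$, naturally in $[k]$. So
$$\Map(\G,\Rep)\simeq\varprojlim_{[k]}\,\Map(\G(\Delta^k),\C).$$
By hypothesis this cosimplicial diagram is constant up to equivalence. As the
simplex category is contractible, the projection from the limit to the term $k=0$
is an equivalence. This projection is evaluation at the point.
\end{proof}

By Proposition \ref{convex}, the lemma applies to $\G=\Lc$.

\begin{defi}\label{mu}
The \emph{2-monodromy} $\mu\colon\Lc\to\Rep$ is the essentially unique morphism
whose value on the point is the inverse of $\eta\colon\C\to\Lc(\pt)$.
\end{defi}

Since $\pt$ is final in $\T$, a morphism out of a constant 2-prestack is
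determined by its value on the point. Hence
\begin{equation}\label{mueta}
\mu\circ\eta\simeq\delta .
\end{equation}

\begin{remark}\label{same}
The component of $\mu$ in $\Rep_k(Y)$ pulls a locally constant stack back along
each $\sigma\colon\Delta^k\to Y$ and applies the inverse of
$\eta\colon\C\to\Lc(\Delta^k)$. For $k=0$ one gets the stalks, and for $k=1$ the
transport along paths. These operations are natural in $\C$, and so is $\mu$.

The 2-monodromy $\mu^2$ of \cite[\S2.1]{PW} is, by its definition, natural in the
space, and on the point it is the identification $\Lc(\pt)\simeq\C$. The
uniqueness in Definition \ref{mu} shows that it agrees with $\mu$.
\end{remark}

\section{Classification of locally constant stacks}\label{sec2}

From now on $X$ is locally 1-connected. Then so is every object of $\T$.

\subsection{Locally trivial representations}

\begin{defi}
A representation $\alpha\in\Rep(Y)$ is \emph{locally trivial} if each point of $Y$
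has a neighbourhood on which $\alpha$ is equivalent to $\delta P$ for some object
$P$ of $\C$. Such representations form a full sub-2-category $\Rlt(Y)$ of
$\Rep(Y)$.
\end{defi}

Local triviality is preserved by inverse images, so we get a morphism of
2-prestacks $j\colon\Rlt\to\Rep$. Clearly $\delta$ factors through $\Rlt$. So does
$\mu$, by \eqref{mueta}, because every object of $\Lc(Y)$ is locally of the form
$\eta P$. We keep the names $\delta$ and $\mu$ for these factorisations.

\begin{prop}\label{local}
The morphism $\delta\colon\C\to\Rlt$ is a local equivalence.
\end{prop}

\begin{proof}
Let $y\in Y\in\T$. The 2-functor $\C\to\Rlt_y$ is essentially surjective by
definition. Let $P,Q$ be objects of $\C$, put $\catH=\Hom_\C(P,Q)$, and let $V$ be
a neighbourhood of $y$. A 2-transformation $\delta P\to\delta Q$ over $V$ assigns
an object of $\catH$ to each point and an isomorphism to each path, compatibly
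with composition and homotopy. In other words,
$$\Hom_{\Rep(V)}(\delta P,\delta Q)\simeq\Hom(\Pi_1(V),\catH).$$
If $V$ is 1-connected, $\delta$ identifies $\catH$ with this category. Both the
open and the 1-connected neighbourhoods are cofinal among all neighbourhoods of
$y$. Passing to the colimit, we find that $\C\to\Rlt_y$ is fully faithful.
\end{proof}

\begin{prop}\label{relative}
If $X$ is locally relatively 2-connected, then $\Rlt(X)=\Rep(X)$.
\end{prop}

\begin{proof}
Each point has a 1-connected neighbourhood $V$ such that parallel 2-arrows of
$\Pi_2(V)$ have the same image in $\Pi_2(X)$. So $\Pi_2(V)\to\Pi_2(X)$ factors
through the 2-groupoid obtained from $\Pi_2(V)$ by identifying parallel 2-arrows.
Since $V$ is 1-connected, this 2-groupoid is equivalent to the point. Hence every
$\alpha\in\Rep(X)$ is equivalent on $V$ to a constant 2-functor.
\end{proof}

\subsection{Inverting the 2-monodromy}

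\begin{thm}\label{image}
If $X$ is locally 1-connected, then
$\mu_X\colon\mathbf{\Gamma}(X,\C_X)\to\Rlt(X)$ is an equivalence of 2-categories.
\end{thm}

\begin{proof}
The morphism $\delta\colon\C\to\Rlt$ is a local equivalence and $\Lc$ is a
2-stack. By (S), there is a morphism
$$\nu\colon\Rlt\lra\Lc\qquad\text{with}\qquad\nu\circ\delta\simeq\eta.$$

We have $\nu\mu\eta\simeq\nu\delta\simeq\eta$. Since $\eta$ is a local equivalence
and $\Lc$ is a 2-stack, (S) gives $\nu\mu\simeq\id$.

We also have $\mu\nu\delta\simeq\mu\eta\simeq\delta$. Since $\Pi_2(\Delta^k)$ is
equivalent to the point, $\delta\colon\C\to\Rlt(\Delta^k)$ is an equivalence for
all $k$. Thus Lemma \ref{final} applies to $\G=\Rlt$, and the two morphisms
$j\mu\nu$ and $j$ from $\Rlt$ to $\Rep$ agree on the point. The lemma gives
$j\mu\nu\simeq j$. As $j_X$ is fully faithful, $\mu_X\nu_X\simeq\id$.
\end{proof}

\begin{thm}[Polesello--Waschkies]\label{main}
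If $X$ is locally relatively 2-connected, then for every 2-category $\C$ the
2-monodromy
$$\mu_X\colon\mathbf{\Gamma}(X,\C_X)\lra\HOM(\Pi_2(X),\C)$$
is an equivalence of 2-categories. Hence it is an equivalence of 3-functors in the
variable $\C$.
\end{thm}

\begin{proof}
Combine Theorem \ref{image} and Proposition \ref{relative}. By Remark \ref{same},
these equivalences are the components of the 3-transformation $\mu^2_X$ of
\cite{PW}, which is therefore an equivalence.
\end{proof}

\begin{remark}
Among locally 1-connected spaces, the hypothesis is also necessary. Suppose that
$\mu_X$ is essentially surjective for $\C=\Pi_2(X)$. Then the identity of
$\Pi_2(X)$ is locally trivial. So each point has a neighbourhood $W$ for which
$\Pi_2(W)\to\Pi_2(X)$ is equivalent to a constant 2-functor, and
$\pi_2(V)\to\pi_2(X)$ vanishes for all 1-connected $V\subset W$.
\end{remark}

\section*{Final comments}

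Descent for representations, which is the starting point of the shorter of the
earlier proofs, is here a consequence. If $X$ is locally 2-connected, Theorem
\ref{main} applies to all its open subsets, so $U\mapsto\HOM(\Pi_2(U),\C)$ is a
2-stack on $X$ for every $\C$. This is the van Kampen theorem for $\Pi_2$ on such
spaces.

The degree plays almost no role. Let $n\geqslant1$, take for $n$-categories the
$(n,n)$-$\Theta$-spaces of \cite{Re}, and suppose that each point of $X$ has a
fundamental system of $(n-1)$-connected neighbourhoods $V$ with
$\pi_n(V)\to\pi_n(X)$ trivial. The appendix, Section \ref{sec1} and the proof of
Theorem \ref{image} read the same, the induction in Proposition \ref{convex} now
having $n$ steps. In Proposition \ref{local}, ($\Pi$) shows that the arrows
$\delta P\to\delta Q$ over $V$ form the $(n-1)$-category of functors
$\Pi_{n-1}(V)\to\catH$, which is $\catH$. In Proposition \ref{relative}, the map
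from $\Pi_n(V)\simeq K(\pi_nV,n)$ to $\Pi_n(X)$ lifts to the $(n-1)$-connected
cover $K(\pi_nX,n)$, and it is null because it is trivial on $\pi_n$. For this
model of $n$-categories, one obtains the equivalence anticipated at the end of
\cite{PW}.

\appendix

\section{Associated 2-stacks and the homotopy 2-groupoid}\label{app}

Statement (S) is the usual description of the associated 2-stack, which is already
needed to define $\C_X$; see \cite{Br,HS} for the general theory. We indicate how
it follows from three results on sheaves of $\infty$-groupoids.
\begin{itemize}
\item[(a)] On a small site, sheafification is the localisation of presheaves at
the covering sieves, and it is left exact \cite[6.2.2.7]{HTT}.
\item[(b)] A morphism of truncated sheaves on a topological space is an
equivalence if it is one on all stalks (\cite[6.5.2.9]{HTT} and
\cite[A.3.9]{HA}).
\item[(c)] The nerve $\C\mapsto\Map(\,\cdot\,,\C)$ identifies $\TwoCat$ with the
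presheaves of 2-groupoids on Joyal's category $\Theta_2$ which satisfy the Segal,
completeness and truncation conditions \cite{Re,Ca}. Each of these asks a map
between finite limits to be an equivalence.
\end{itemize}
By (c), limits and filtered colimits of 2-categories are computed levelwise on
nerves. By (a), levelwise sheafification preserves the conditions in (c). It thus
gives a left adjoint $\G\mapsto\G^{\ddagger}$ to the inclusion of 2-stacks in
2-prestacks. On presheaves of $\infty$-groupoids, each stalk functor preserves
colimits. It also inverts covering sieves, because the germ of a continuous map at
a point factors through some member of any open covering of the target. Hence
$\G\to\G^{\ddagger}$ is a local equivalence. If $\G\to\G'$ is a local equivalence,
then so is $\G^{\ddagger}\to\G'^{\ddagger}$, and this is an equivalence by (b),
applied levelwise on each $Y\in\T$. Statement (S) follows by adjunction.

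As for ($\Pi$), 2-groupoids model homotopy 2-types, and $\Pi_2(Y)$ is the
2-truncation of the singular complex of $Y$ (see \cite{MS,HKK}). Any simplicial set
is the homotopy colimit of the simplicial diagram formed by its sets of simplices
\cite[Ch.~XII]{BK}. Truncation is a left adjoint. So is the inclusion of
2-groupoids in $\TwoCat$, whose right adjoint discards the non-invertible arrows.
Both therefore preserve this colimit.

\begin{thebibliography}{99}

\bibitem{BK} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and
localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{Br} L. Breen, \emph{On the classification of 2-gerbes and 2-stacks},
Ast\'erisque 225 (1994).

\bibitem{Ca} A. Campbell, \emph{A homotopy coherent cellular nerve for
bicategories}, Adv. Math. 368 (2020), 107138.

\bibitem{Cl} A. Clough, \emph{The homotopy theory of differentiable sheaves},
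arXiv:2309.01757.

\bibitem{Du} D. Dugger, \emph{Sheaves and homotopy theory}, unpublished notes.

\bibitem{DI} D. Dugger and D.~C. Isaksen, \emph{Topological hypercovers and
$\mathbb{A}^1$-realizations}, Math. Z. 246 (2004), 667--689.

\bibitem{EM} S. Eilenberg and S. Mac Lane, \emph{Acyclic models}, Amer. J. Math.
75 (1953), 189--199.

\bibitem{HPT} P.~J. Haine, M. Porta and J.-B. Teyssier, \emph{The
homotopy-invariance of constructible sheaves}, Homology Homotopy Appl. 25 (2023),
no.~2, 97--128.

\bibitem{HKK} K.~A. Hardie, K.~H. Kamps and R.~W. Kieboom, \emph{A homotopy
bigroupoid of a topological space}, Appl. Categ. Structures 9 (2001), 311--327.

\bibitem{HS} A. Hirschowitz and C. Simpson, \emph{Descente pour les $n$-champs},
arXiv:math/9807049.

\bibitem{Ho} M. Hoyois, \emph{Higher Galois theory}, J. Pure Appl. Algebra 222
(2018), 1859--1877.

\bibitem{HTT} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170,
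Princeton University Press, 2009.

\bibitem{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem{MS} I. Moerdijk and J.-A. Svensson, \emph{Algebraic classification of
equivariant homotopy 2-types, I}, J. Pure Appl. Algebra 89 (1993), 187--216.

\bibitem{MV} F. Morel and V. Voevodsky, \emph{$\mathbb{A}^1$-homotopy theory of
schemes}, Publ. Math. IH\'ES 90 (1999), 45--143.

\bibitem{Pe} D. Petersen, \emph{A remark on singular cohomology and sheaf
cohomology}, arXiv:2102.06927.

\bibitem{PW} P. Polesello and I. Waschkies, \emph{Higher monodromy}, Homology
Homotopy Appl. 7 (2005), no.~1, 109--150; arXiv:math/0407507.

\bibitem{Re} C. Rezk, \emph{A Cartesian presentation of weak $n$-categories},
Geom. Topol. 14 (2010), 521--571.

\bibitem{To} B. To\"en, \emph{Vers une interpr\'etation galoisienne de la th\'eorie
de l'homotopie}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 43 (2002), 257--312.

\bibitem{Tr} D. Treumann, \emph{Exit paths and constructible stacks}, Compos.
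Math. 145 (2009), 1504--1532; arXiv:0708.0659.

\end{thebibliography}

\end{document}
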